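\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Kp}{K_{\lceil \frac n2\rceil,\lfloor \frac n2\rfloor}^{+2}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Spectral supersaturation for bowties and triangles:\\ Short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bowtie is a pair of triangles with exactly one common vertex. Let $\Kp$ be the bipartite Tur\'an graph $T_{n,2}$ with two disjoint edges added to a largest part. Li, Feng and Peng (2025) proved that for $n\ge 8.8\times10^6$, an $n$-vertex graph $G$ with spectral radius $\lambda(G)\ge\lambda(\Kp)$ has at least $\lfloor n/2\rfloor$ bowties, with equality only for $G=\Kp$. We give a self-contained proof of about two pages, valid for all $n\ge2500$. It uses no supersaturation theorem and no characteristic polynomial.

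The same authors also stated that if $n\ge113$, $\lambda(G)\ge\lambda(T_{n,2})$ and no vertex meets every triangle, then $G$ has at least $n-3$ triangles. We show that for each such $n$ this statement has exactly one counterexample, which has $n-4$ triangles. The proof rests on the same spectral inequality as the proof for bowties.
\end{abstract}

\section{Introduction}

By Mantel's theorem, the balanced complete bipartite graph $T_{n,2}$ has the most edges among triangle-free graphs of order $n$. Rademacher (see \cite{Erdos}) showed that one further edge already forces $\lfloor n/2\rfloor$ triangles. Results of this kind are called supersaturation theorems. We are concerned with their spectral versions, where the number of edges is replaced by the largest eigenvalue $\lambda(G)$ of the adjacency matrix $A(G)$.

\subsection{Triangles and the spectral radius}

Bollob\'as and Nikiforov \cite{BN} bounded the number of cliques from below in terms of $\lambda(G)$. The exact counterpart of Rademacher's theorem was found later in \cite{NZ}.

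\begin{theorem}[Ning--Zhai, 2023]
Every $n$-vertex graph $G\ne T_{n,2}$ with $\lambda(G)\ge\lambda(T_{n,2})$ has at least $\lfloor n/2\rfloor-1$ triangles.
\end{theorem}

Let $\tau_3(G)$ be the least size of a vertex set meeting all triangles of $G$. Xiao and Katona \cite{XK} proved that $e(G)>\lfloor n^2/4\rfloor$ and $\tau_3(G)\ge2$ force $n-2$ triangles. Li, Feng and Peng \cite{LFP} studied the same question under the condition $\lambda(G)\ge\lambda(T_{n,2})$. Their conjecture for the condition $\lambda(G)>\sqrt{e(G)}$ was recently proved by Cai and Zhang \cite{CZ}.

\subsection{Extremal problems for the bowtie}

The \emph{bowtie} consists of two triangles with exactly one common vertex, its \emph{center}. Erd\H{o}s, F\"uredi, Gould and Gunderson \cite{EFGG} showed that its Tur\'an number is $\lfloor n^2/4\rfloor+1$ for $n\ge5$, and Kang, Makai and Pikhurko \cite{KMP} treated the supersaturation problem. The spectral Tur\'an problem was solved in \cite{CFTZ} for large $n$ and in \cite{LLP} for $n\ge7$.

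Let $\Kp$ denote $T_{n,2}$ with two disjoint edges added to a part of size $\lceil n/2\rceil$. It has $\lfloor n/2\rfloor$ bowties, one centered at each vertex of the other part. The following is \cite[Theorem 2.4]{LFP}; we use the numbering of the arXiv version throughout.

\begin{theorem}[Li--Feng--Peng, 2025]\label{thm-LFP}
For $n\ge8.8\times10^6$, every $n$-vertex graph $G$ with $\lambda(G)\ge\lambda(\Kp)$ has at least $\lfloor n/2\rfloor$ bowties, with equality only for $G=\Kp$.
\end{theorem}

The proof in \cite{LFP} obtains an approximate bipartition from several triangle counting theorems. It then eliminates two sets of exceptional vertices and finishes by comparing a dozen characteristic polynomials. Fang, Li and Lin \cite{FLL} extended the theorem to $q\le\delta\sqrt n$ added edges, for a constant $\delta>0$ and sufficiently large $n$. Their proof also eliminates exceptional sets, and it relies on the Erd\H{o}s--Simonovits supersaturation theorem and on stability and perturbation theorems of Fang, Li, Lin and Ma \cite{FLLM}.

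\section{Main results}

\subsection{Spectral supersaturation for the bowtie}

Our main purpose is to give a short proof of Theorem \ref{thm-LFP}. The proof also lowers the bound on $n$.

\begin{theorem}\label{thm-bowtie}
If $G$ is a graph on $n\ge2500$ vertices with
\[ \lambda(G)\ge\lambda(\Kp), \]
then $G$ has at least $\lfloor n/2\rfloor$ bowties, with equality if and only if $G=\Kp$.
\end{theorem}

\subsection{A stability of the Ning--Zhai theorem}

The other main result of \cite{LFP}, Theorem 2.2 there, asserts that $n\ge113$, $\lambda(G)\ge\lambda(T_{n,2})$ and $\tau_3(G)\ge2$ force $n-3$ triangles. This is not true as stated. Take vertices $u,u'$ in one part of $T_{n,2}$ and $w,w'$ in the other. Let $H_n$ be obtained by deleting $uw,u'w'$ and adding $uu',ww'$.

\begin{proposition}\label{prop-H}
For $n\ge6$, the graph $H_n$ has exactly $n-4$ triangles, $\tau_3(H_n)=2$, and $\lambda(H_n)\ge\lambda(T_{n,2})$. The last inequality is strict when $n$ is odd.
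\end{proposition}

\begin{proof}
Let $S\ni u$ and $T\ni w$ be the parts, of sizes $a$ and $b$. The triangles are $uu'y$ with $y\in T\setminus\{w,w'\}$ and $ww'y$ with $y\in S\setminus\{u,u'\}$. There are $n-4$ of them, and triangles of different types are disjoint, so $\tau_3(H_n)=2$. The unit vector equal to $1/\sqrt{2a}$ on $S$ and $1/\sqrt{2b}$ on $T$ gives
\[ \lambda(H_n)\ge\sqrt{ab}+\frac1a+\frac1b-\frac2{\sqrt{ab}}
=\lambda(T_{n,2})+\Bigl(\frac1{\sqrt a}-\frac1{\sqrt b}\Bigr)^2. \qedhere \]
\end{proof}

The graph $H_n$ appears in Section 5 of \cite{LFP} under the name $H_2$, but it is overlooked in Lemma 3.9 of that paper, whose proof is omitted. We show that it is the only exception.

\begin{theorem}\label{thm-triangle}
Let $G$ be a graph on $n\ge113$ vertices with
\[ \lambda(G)\ge\lambda(T_{n,2}) \quad\text{and}\quad \tau_3(G)\ge2. \]
Then $G$ has at least $n-3$ triangles, unless $G=H_n$.
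\end{theorem}

Graphs attaining the bound $n-3$ are described in \cite[Section 2.1]{LFP}.

\subsection{Approach, organization and notation}

\noindent{\bf Approach.}
The proofs in \cite{LFP,FLL} find the structure of the extremal graph first and bound its minimum degree afterwards. We reverse this order. A single vertex replacement, made before anything is known about the global structure, shows that the Perron vector is almost constant. The minimum degree is then close to $n/2$, so no exceptional vertices arise. The almost constant vector also allows one linear inequality (Lemma \ref{lem-compare}) to replace all the polynomial computations.

Several ingredients are not new. Joining a vertex to a large independent set is a device from \cite{CFTZ}. It is used in \cite[Lemma 5.9]{LFP} and in \cite{FLL} once a bipartition is available. We instead take the independent set inside one neighborhood, where matchings are small, a fact also noted in \cite[Section 5.2]{LFP}. Finding an edge in many triangles by summing degrees over a triangle is standard, and the counts in Lemma \ref{lem-count} are like those in \cite[Section 5]{LFP}. Lemma \ref{lem-compare} is an elementary one-sided relative of the perturbation estimates in \cite{FLLM,CL}. Lemma \ref{lem-two} follows \cite[Section 4]{LFP}. Apart from the Perron--Frobenius theorem and the Rayleigh principle, we prove everything that we use.

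\medskip
\noindent{\bf Organization.}
Section \ref{sec-pre} contains two short lemmas. Theorem \ref{thm-bowtie} is proved in Section \ref{sec-bowtie}, and Theorem \ref{thm-triangle} is proved, independently, in Section \ref{sec-triangle}. Section \ref{sec-end} contains a closing problem.

\medskip
\noindent{\bf Notation.}
Graphs are simple. We write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$, $e(U)$ for the number of edges inside $U$, and $t(G)$ for the number of triangles. A \emph{Perron vector} is a nonnegative eigenvector $\bx$ for $\lambda(G)$, and $x(U)=\sum_{v\in U}x_v$.

Given a partition $V(G)=S\cup T$, a \emph{class-edge} is an edge inside $S$ or inside $T$. A \emph{missing pair} is a non-adjacent pair with one vertex in each part. We always write
\[ r=\text{number of class-edges},\quad h=\text{number of missing pairs},\quad D=\lfloor n^2/4\rfloor-|S||T|. \]
Thus $D\ge0$, and $D=0$ exactly when the part sizes differ by at most one.

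\section{Preliminaries}\label{sec-pre}

\subsection{A spectral comparison lemma}

\begin{lemma}\label{lem-compare}
Let $G$ be an $n$-vertex graph with $\lambda(G)\ge\lambda(T_{n,2})+\gamma/n$, where $\gamma\ge0$. Suppose that $G$ has a Perron vector $\bx$ with all entries in $[\theta,1]$, where $\theta>0$. Then every partition $V(G)=S\cup T$ satisfies
\[ \gamma+D+2h\le\frac{2r}{\theta^2}. \]
\end{lemma}

\begin{proof}
Put $\rho=\sqrt{|S||T|}$. The Cauchy--Schwarz and AM--GM inequalities give $2x(S)x(T)\le\rho\|\bx\|^2$. Hence
\[ \lambda(G)\|\bx\|^2=2\sum_{vw\in E(G)}x_vx_w\le2x(S)x(T)+2r-2\theta^2h\le\rho\|\bx\|^2+2r-2\theta^2h. \]
Since $\lambda(T_{n,2})^2-\rho^2=D$ and $\lambda(T_{n,2})+\rho\le n$, we have $\lambda(G)-\rho\ge(\gamma+D)/n$. As $\|\bx\|^2\ge\theta^2n$, it follows that $\theta^2(\gamma+D)\le2r-2\theta^2h$.
\end{proof}

\subsection{Triangle-free graphs of large minimum degree}

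We recall a classical result from \cite{AES}, with its usual proof.

\begin{lemma}[Andr\'asfai--Erd\H{o}s--S\'os]\label{lem-AES}
A triangle-free graph on $n$ vertices with minimum degree greater than $2n/5$ is bipartite.
\end{lemma}

\begin{proof}
Otherwise take a shortest odd cycle $C$. It is induced and has length $\ell\ge5$. Three neighbors on $C$ of an outside vertex would cut $C$ into three paths of length at least two. One of these would have odd length at most $\ell-4$, giving a shorter odd cycle. So every vertex has at most two neighbors on $C$, and $2n\ge\sum_{v\in C}d(v)>5\cdot2n/5$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm-bowtie}}\label{sec-bowtie}

\subsection{The setup}

Let $n\ge2500$. Among the $n$-vertex graphs with at most $n/2$ bowties, let $G$ be any one with the largest spectral radius $\lambda$. Since $\Kp$ belongs to this family, it suffices to prove that $G=\Kp$.

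The unit Perron vector of $T_{n,2}$ equals $(2\lceil n/2\rceil)^{-1/2}$ on the part of size $\lceil n/2\rceil$. Using it as a test vector for $\Kp$, we get
\begin{equation}\label{eq-lower}
\lambda\ge\lambda(\Kp)\ge\lambda(T_{n,2})+\frac2{\lceil n/2\rceil}\ge\lambda(T_{n,2})+\frac{3.9}n>\frac n2.
\end{equation}
Let $\bx$ be a Perron vector of $G$ with largest entry $x_z=1$. We show in turn that $\bx$ is almost constant, that $G$ is a bipartite graph plus a matching, and that this matching is small. Lemma \ref{lem-compare} then determines $G$.

\subsection{The structure of the extremal graph}

\begin{lemma}\label{lem-flat}
Every vertex $v$ satisfies $x_v>11/12$ and $d(v)>11n/24$.
\end{lemma}

\begin{proof}
Take a maximal matching inside $N(z)$, with $\nu$ edges. Any two of its edges form a bowtie with $z$, so $\binom\nu2\le n/2$ and $\nu\le\sqrt n+1$. Fix $v$, and let $I$ consist of the vertices of $N(z)\setminus\{v\}$ not covered by the matching. Then $I$ is independent. Since $x(N(z))=\lambda$,
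\[ x(I)\ge\lambda-2\nu-1\ge\lambda-(2\sqrt n+3)\ge\lambda-\frac n{24}>\frac{11}{12}\lambda. \]

We claim that $\lambda x_v\ge x(I)$. Suppose not, and form $G'$ by deleting all edges at $v$ and joining $v$ to $I$. No triangle of $G'$ contains $v$, so $G'$ has no new bowtie and $\lambda(G')\le\lambda$. On the other hand,
\[ \bx^{\top}A(G')\bx=\lambda\|\bx\|^2+2x_v\bigl(x(I)-\lambda x_v\bigr)\ge\lambda\|\bx\|^2. \]
By the Rayleigh principle, $A(G')\bx=\lambda\bx$. At $v$ this reads $x(I)=\lambda x_v$, a contradiction. Hence $x_v>11/12$, and $d(v)\ge\lambda x_v>11n/24$.
\end{proof}

\begin{lemma}\label{lem-partition}
There is a partition $V(G)=S\cup T$ whose class-edges form a matching.
\end{lemma}

\begin{proof}
Call an edge \emph{heavy} if it lies in more than $n/8$ triangles. For any triangle $abc$, Lemma \ref{lem-flat} gives
\[ |N(a)\cap N(b)|+|N(b)\cap N(c)|+|N(c)\cap N(a)|\ge d(a)+d(b)+d(c)-n>\frac{3n}8. \]
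So every triangle has a heavy edge. If two heavy edges shared a vertex, then choosing a triangle on each would give at least $(n/8-1)(n/8-2)>n/2$ bowties. So the heavy edges form a matching. Deleting them leaves a triangle-free graph of minimum degree greater than $11n/24-1>2n/5$, which is bipartite by Lemma \ref{lem-AES}.
\end{proof}

Fix this partition, and put $p=e(S)$ and $q=e(T)$, so that $r=p+q$.

\begin{lemma}\label{lem-count}
We have $p\le2$, $q\le2$ and $h\ge2pq$.
\end{lemma}

\begin{proof}
Each vertex has at least $11n/24-1$ neighbors in the opposite part. Thus both parts have size at most $13n/24+1$, and each vertex lies in at most $n/12+2$ missing pairs. Consequently, two vertices of one part have at least $3n/8-3$ common neighbors in the other part, and four vertices have at least $5n/24-7$.

Three class-edges in one part would therefore give at least $3(5n/24-7)>n/2$ bowties. So $p,q\le2$.

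Now let $uu'\subseteq S$ and $ww'\subseteq T$ be class-edges. Suppose that at most one of the four pairs between them is missing, say none other than $u'w'$. The triangle $uww'$ forms a bowtie centered at $u$ with each triangle $uu'y$, where $y\in T\setminus\{w,w'\}$. There are at least $3n/8-5$ such $y$. Symmetrically, at least $3n/8-5$ bowties are centered at $w$. The total exceeds $n/2$, a contradiction. So there are at least two missing pairs between $uu'$ and $ww'$. As the class-edges are disjoint, $h\ge2pq$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-bowtie}}]
By \eqref{eq-lower} and Lemma \ref{lem-flat}, we may apply Lemma \ref{lem-compare} with $\gamma=3.9$ and $\theta=11/12$. Since $2/\theta^2<2.4$, we obtain
\begin{equation}\label{eq-final}
3.9+D+2h\le2.4\,r.
\end{equation}
If $p,q\ge1$, then $h\ge2pq\ge r$, and \eqref{eq-final} gives $3.9\le0.4\,r$. This is impossible as $r\le4$. So we may assume $q=0$, and then $r\le2$. Now \eqref{eq-final} forces $r=2$ and $D=h=0$. In other words, $G$ is $T_{n,2}$ with two disjoint edges added to $S$. This graph has $|T|$ bowties, so $|T|\le n/2$ and $G=\Kp$.
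\end{proof}

\section{Proof of Theorem \ref{thm-triangle}}\label{sec-triangle}

Let $n\ge113$. Suppose that $\lambda=\lambda(G)\ge\lambda(T_{n,2})$, $\tau_3(G)\ge2$ and $t=t(G)\le n-4$. We must show that $G=H_n$. Note that $\lambda^2\ge\lfloor n^2/4\rfloor$ and $\lambda>(n-1)/2$. For a partition $V(G)=S\cup T$, put $g=|S|-|T|$. Then $D=\lfloor g^2/4\rfloor$, and so $|g|\le D+1$.

The first lemma combines an inequality of Bollob\'as and Nikiforov \cite{BN} with an averaging argument as in \cite{BBCLMS}.

\begin{lemma}\label{lem-two}
There is a partition with exactly two class-edges. These edges are disjoint, and $D+h\le7$.
\end{lemma}

\begin{proof}
Put $m=e(G)$. Every eigenvalue $\lambda_i$ satisfies $\lambda_i^3\ge-\lambda\lambda_i^2$, so $6t=\sum_i\lambda_i^3\ge\lambda^3-\lambda(2m-\lambda^2)$. Hence $m\ge\lambda^2-3t/\lambda>\lambda^2-6$, which gives $m\ge\lfloor n^2/4\rfloor-5$. Since $m=\lfloor n^2/4\rfloor+r-D-h$, every partition has $D+h\le r+5$.

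The partition with $S=N(v)$ has $r=m-\sum_{w\in N(v)}d(w)+2e(N(v))$. The average of this over all $v$ is
\[ m-\frac1n\sum_wd(w)^2+\frac{6t}n\le\frac{4m}{n^2}\Bigl(\frac{n^2}4-m\Bigr)+\frac{6t}n<\frac{21}4+6. \]
So some partition has $r\le11$, and hence $D+h\le16$. The ends of each class-edge then have at least $(n-|g|)/2-h\ge(n-33)/2$ common neighbors in the other part. As $3(n-33)/2>n-4$, we get $r\le2$. Every triangle contains a class-edge, so $\tau_3(G)\ge2$ requires two disjoint class-edges. Thus $r=2$ and $D+h\le7$.
\end{proof}

\begin{lemma}\label{lem-four}
This partition satisfies $D+2h\le4$.
\end{lemma}

\begin{proof}
Put $k=D+2h$. Then $k\le14$ and $|g|+2h\le k+1$, so
\[ |S|-h\ge\frac{n-k-1}2 \quad\text{and}\quad |S|+h\le\frac{n+k+1}2<2\lambda. \]
Let $\bx$ be a Perron vector with largest entry $1$. By symmetry, assume that this entry occurs in $S$. Then $x(T)\ge\lambda-1$. If $v\in S$ lies in $h_v$ missing pairs, then $\lambda x_v\ge\lambda-1-h_v$. Summing over $S$ gives $x(S)\ge|S|-(|S|+h)/\lambda\ge|S|-2$. Hence $\lambda x_w\ge|S|-2-h$ for each $w\in T$. In both parts, therefore, $\lambda x_v\ge(n-k-5)/2$.

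Since $G$ is a bipartite graph plus a matching, $\lambda\le n/2+1$. So every entry of $\bx$ is at least
\[ \frac{n-k-5}{n+2}\ge\frac{108-k}{115}. \]
Lemma \ref{lem-compare} with $\gamma=0$ now gives $k(108-k)^2\le4\cdot115^2=52900$. The left side increases for $0\le k\le14$ and equals $53045$ at $k=5$. Thus $k\le4$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-triangle}}]
Call a triple \emph{potential} if it consists of a class-edge and a vertex of the opposite part. A potential triple is a triangle unless it contains a missing pair.

\medskip
{\bf Case 1.} The class-edges are $uu'\subseteq S$ and $ww'\subseteq T$.

There are $n$ potential triples, so at least four of them contain a missing pair. A missing pair lies in at most two potential triples, and in two only if it joins $\{u,u'\}$ to $\{w,w'\}$. By Lemma \ref{lem-four}, we must have $h=2$ and $D=0$, and both missing pairs join $\{u,u'\}$ to $\{w,w'\}$. They lie in no common potential triple, so they are disjoint. Hence $G=H_n$.

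\medskip
{\bf Case 2.} Both class-edges lie in one part, say $S$.

Let $U$ be the set of their four ends. There are $2|T|=n-g$ potential triples, and a missing pair lies in at most one. So $g\ge4-h$. Together with $\lfloor g^2/4\rfloor+2h\le4$, this leaves two possibilities: $(g,h)=(4,0)$, or $(g,h)=(3,1)$ with the missing pair meeting $U$. In both, $|T|\le(n-3)/2<\lambda-1$.

Scale a Perron vector so that $x(S)=\lambda$. Then $x_w\le1$ for $w\in T$, with equality if $w$ lies in no missing pair. The largest entry $M$ on $S$ satisfies $\lambda M\le M+|T|$, so $M<1$. Summing the eigenvalue equations over $S$ gives
\[ \lambda^2=\sum_{w\in T}d(w)x_w+x(U). \]
If $(g,h)=(4,0)$, then $\lambda^2<|S||T|+4=\lfloor n^2/4\rfloor$, a contradiction. If $(g,h)=(3,1)$, let $vw$ be the missing pair, with $v\in U$. Then $x_w=1-x_v/\lambda$, and
\[ \lambda^2=|S||T|-1+x(U)-\frac{|S|-1}\lambda\,x_v. \]
In particular $\lambda^2<|S||T|+3=(n^2+3)/4$, so $\lambda<(n+1)/2=|S|-1$. Substituting this back gives
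\[ \lambda^2\le|S||T|-1+x(U\setminus\{v\})<|S||T|+2=\lfloor n^2/4\rfloor, \]
again a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec-end}

In Section \ref{sec-bowtie}, the hypothesis $n\ge2500$ is needed only for the inequality $2\sqrt n+3\le n/24$ in Lemma \ref{lem-flat}. All the other estimates there hold for $n\ge169$. Since the spectral Tur\'an problem for the bowtie is settled for every $n\ge7$ in \cite{LLP}, we expect that the true range is larger.

\begin{problem}
What is the least $n_0$ such that the conclusion of Theorem \ref{thm-bowtie} holds for all $n\ge n_0$?
\end{problem}

\end{document}
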